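\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[top=40mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\let\le\leqslant
\let\ge\geqslant
\def\supp{\operatorname{supp}}
\def\Lk{\operatorname{Lk}}
\def\eps{\varepsilon}
\def\edge{\,{-}\,}

\begin{document}

\title[A direct embedding of a tripod group into a path group]
{A direct embedding between right-angled Artin groups on complements of a tripod and a path}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lee and Lee found a tree $T$ and a path graph $P$ for which the right-angled
Artin group $A(\bar T)$ is a subgroup of $A(\bar P)$, although $\bar T$ is not
an induced subgraph of the extension graph $\bar P^e$.
We give a short proof of their theorem.
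The embedding is given by explicit formulas, and its injectivity follows from
one lemma on reduced words and one application of Britton's lemma.
The path has 17 vertices instead of 22.

\medskip\noindent
{\em Keywords\/}: right-angled Artin groups, extension graphs, Britton's lemma.\\
{\em 2020 Mathematics Subject Classification\/}: Primary 20F65; Secondary 20F36, 05C25
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this note are undirected and have no loops or multiple edges.
We write $V(\Gamma)$ for the vertex set of a graph $\Gamma$, $\bar\Gamma$ for its
complement, and $P_n$ and $C_n$ for the path and the cycle with $n$ vertices.
The notation $\Gamma_1\le\Gamma_2$ means that $\Gamma_1$ is isomorphic to an induced
subgraph of $\Gamma_2$. For groups, $H\le G$ means that $H$ is isomorphic to a
subgroup of $G$. We put $g^h=h^{-1}gh$.

For a finite graph $\Gamma$, the \emph{right-angled Artin group} $A(\Gamma)$ has
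the vertices of $\Gamma$ as generators, and its defining relations say that
adjacent vertices commute.

\subsection{Embeddings and extension graphs}

The \emph{extension graph} $\Gamma^e$ has as its vertices the elements of
$A(\Gamma)$ that are conjugate to a vertex of $\Gamma$. Two of them are joined
when they commute. Kim and Koberda~\cite{KK13} defined this graph and proved the
Extension Graph Theorem, which says that $\Gamma_1\le\Gamma_2^e$ implies
$A(\Gamma_1)\le A(\Gamma_2)$. They also proved the converse when $\Gamma_1$ is a
forest and when $\Gamma_2$ has no triangles.

Casals-Ruiz, Duncan and Kazachkov~\cite{CDK13} showed that the converse fails in
general. Lee and Lee~\cite{LL17} then showed that it fails even when $\Gamma_1$ is
the complement of a tree and $\Gamma_2$ is the complement of a path.
Their example also answered a question of Katayama~\cite[Question 5.2]{Kat16}.

\subsection{Main result}

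Let $T_2$ be the tripod in Figure~\ref{fig:T2}.
We prove the theorem of Lee and Lee in the following form.
Their embedding is into $A(\bar P_{22})$, which contains $A(\bar P_{17})$.

\medskip\noindent\textbf{Main Theorem} (Corollary~\ref{cor:main}).
\emph{The group $A(\bar T_2)$ embeds into $A(\bar P_{17})$, but there is no $n$
for which $\bar T_2$ is an induced subgraph of $\bar P_n^e$.}

\begin{figure}[ht]
$$
\xymatrix@R=4mm@C=8mm{
q \ar@{-}[r] & b \ar@{-}[r] & x \ar@{-}[r] \ar@{-}[d] & c \ar@{-}[r] & r\\
&& a \ar@{-}[d]\\
&& p}
$$
\caption{The tripod $T_2$}
\label{fig:T2}
\end{figure}

\subsection{Opposite convention}

As in~\cite{LL17}, we pass to complements and set
$$G(\Gamma)=A(\bar\Gamma),\qquad \Gamma^E=\overline{\bar\Gamma^e}.$$
For the rest of the note, then, two distinct vertices of $\Gamma$, or of $\Gamma^E$,
are adjacent exactly when they do \emph{not} commute in $G(\Gamma)$.
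The two assertions to be proved become
\begin{itemize}
\item[(i)] $G(T_2)\le G(P_{17})$ (Theorem~\ref{thm:A});
\item[(ii)] $T_2\not\le P_n^E$ for every $n$ (Theorem~\ref{thm:B}).
\end{itemize}

\subsection{Our approach and its relation to earlier work}

The embedding in~\cite{LL17} is a composite
$$G(T_2)\le G(\Gamma_1)\le G(C_{12})\le G(P_{22}),$$
where $\Gamma_1$ is a hexagon with three pendant edges.
The first step is proved there by a three-part analysis of cancellations.
The second uses the Extension Graph Theorem.
The third is the theorem $G(C_m)\le G(P_{2m-2})$, obtained in~\cite{LL16}
from path lifting properties of immersions.

We map $G(T_2)$ straight into $G(P_{17})$, and use neither of these two theorems
nor any intermediate embedding.
The group $G(T_2)$ is an HNN extension with stable letter $a$, so the only real
task is to detect whether a reduced word in $q,b,x,c,r$ involves $x$.
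We do this with the substitution $x\mapsto xy$, $c\mapsto crdrc$ and its mirror image.
The padding of $c$ ensures that no letter other than $y$ can cancel.

Several ideas come from earlier papers.
Sending a generator to a product of commuting copies, placed on the two sides of a
path, goes back to~\cite{CDK13}; see also~\cite{KK15,LL16}.
Following the first occurrence of $x$ in Lemma~\ref{lem:key} is adapted from
Claim~2 in the proof of~\cite[Proposition 3.2]{LL17}, and Britton's lemma takes the
place of Claim~3 there. Our image of $a$ is a conjugate of the kind used
in~\cite[Proposition 3.1]{LL17}.

For (ii), the proof in~\cite{LL17} conjugates an independent set of $P_n^E$ into
$P_n$ and then uses the connectedness of supports.
Our Lemma~\ref{lem:order} is a variant of \cite[Lemma 4.3]{LL17} in which one vertex
is conjugated and one retraction is applied.

\subsection{Organization}

Section~2 lists the standard facts that we use.
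Assertion (i) is proved in Section~3 and assertion (ii) in Section~4.

\section{Preliminaries}

Let $\Gamma$ be a finite graph. The set of neighbors of a vertex $v$ is denoted by
$\Lk(v)$, and $\Gamma\setminus v$ is the graph obtained by removing $v$.
For $S\subset V(\Gamma)$, the subgroup $\langle S\rangle$ of $G(\Gamma)$ is the group
of the subgraph induced by $S$. Killing the generators outside $S$ gives a retraction
$G(\Gamma)\to\langle S\rangle$.

A word in the letters $v^{\pm1}$, $v\in V(\Gamma)$, is \emph{reduced} if no shorter
word represents the same element of $G(\Gamma)$.
By a \emph{cancellation of $v$} in a word we mean a pair of letters $v$ and $v^{-1}$,
in either order, with no letter from $\Lk(v)^{\pm1}$ between them.
Deleting such a pair does not change the element represented.
The following facts are standard~\cite{Ser89,HM95}.

\begin{lemma}\label{lem:words}
\begin{itemize}
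\item[(i)] A word is reduced if and only if it has no cancellation.
\item[(ii)] All reduced words for an element $g$ involve the same set of vertices,
denoted by $\supp(g)$.
\item[(iii)] The centralizer of a vertex $v$ is $\langle V(\Gamma)\setminus\Lk(v)\rangle$.
\end{itemize}
\end{lemma}

For any vertex $t$, the group $G(\Gamma)$ is the HNN extension of
$G(\Gamma\setminus t)$ in which the stable letter $t$ centralizes the subgroup
generated by the vertices of $\Gamma\setminus t$ outside $\Lk(t)$.
In this setting Britton's lemma~\cite[Section IV.2]{LS77} reads as follows.

\begin{lemma}[Britton's lemma]\label{lem:Britton}
Let $m\ge1$, let $k_1,\ldots,k_m$ be nonzero integers, and let
$u_0,\ldots,u_m\in G(\Gamma\setminus t)$.
If $\supp(u_i)$ meets $\Lk(t)$ for all $0<i<m$, then
$u_0t^{k_1}u_1\cdots t^{k_m}u_m\ne1$.
\end{lemma}

\section{An embedding of $G(T_2)$ into $G(P_{17})$}

Let $Q$ be the horizontal path in Figure~\ref{fig:T2}, and extend it by two
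new vertices to a path $R$:
$$
Q:\ \ q\edge b\edge x\edge c\edge r,\qquad\qquad
R:\ \ q\edge b\edge x\edge c\edge r\edge d\edge y.
$$
Define $\alpha:G(Q)\to G(R)$ by
$$
\alpha(x)=xy,\qquad \alpha(c)=crdrc,\qquad \alpha(v)=v\ \text{ for } v=q,b,r.
$$
This is a homomorphism, because $xy$ commutes with $q$ and $r$, and $crdrc$ commutes
with $q$ and $b$.
Let $\sigma$ be the involution of $G(Q)$ given by the reflection of $Q$.
It fixes $x$, exchanges $b$ with $c$, and exchanges $q$ with $r$.

\begin{lemma}\label{lem:key}
The homomorphism $\alpha$ is injective.
If $g\in G(Q)$ and $x\in\supp(g)$, then $y\in\supp(\alpha(g))$ or
$y\in\supp(\alpha(\sigma g))$.
\end{lemma}

\begin{proof}
Let $w$ be a reduced word for $g\in G(Q)$.
Replacing each $x^{\eps}$ by $x^\eps y^\eps$ and each $c^\eps$ by the block
$(crdrc)^\eps$, where $\eps=\pm1$, we get a word $W$ for $\alpha(g)$.
Let $W_0$ be $W$ with all letters $y^{\pm1}$ erased.

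The word $W_0$ is reduced.
Indeed, each of the three inner letters of a block has a letter from its link
immediately on either side, so it belongs to no cancellation.
Any other cancellation in $W_0$ would give one in $w$, since every letter of $w$
occurs in the string that replaces it.
If $\alpha(g)=1$, then killing $y$ shows that $W_0$ represents $1$.
Hence $W_0$ and $w$ are empty, and $\alpha$ is injective.

Since $W_0$ is reduced, a word obtained from it by inserting letters $y^{\pm1}$ can
have cancellations only of $y$.
So when we reduce $W$ by deleting one cancellation at a time,
\emph{only letters $y^{\pm1}$ are ever deleted}.

Now suppose that $x\in\supp(g)$, and let $x^\eps$ be the first occurrence of
$x^{\pm1}$ in $w$.
If $x^{-\eps}$ does not occur in $w$, then $y^{-\eps}$ does not occur in $W$, and so
$y\in\supp(\alpha(g))$.
Otherwise, as $w$ is reduced, a letter $b^{\pm1}$ or $c^{\pm1}$ lies between the first
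$x^\eps$ and the first $x^{-\eps}$.
Replacing $g$ and $w$ by their images under $\sigma$ if necessary, we may assume that
it is $c^{\pm1}$.
In $W$, the letter $d^{\pm1}$ of the corresponding block separates the first
$y^\eps$ from every $y^{-\eps}$.
This letter is never deleted and $d\in\Lk(y)$, so the first $y^\eps$ is never deleted
either. Thus $y\in\supp(\alpha(g))$.
\end{proof}

\begin{theorem}\label{thm:A}
$G(T_2)\le G(P_{17})$.
\end{theorem}

\begin{proof}
Form $P_{17}$ from two copies $R_1,R_2$ of $R$ and three further vertices $s,p,t$:
$$
\underbrace{q_1\edge b_1\edge x_1\edge c_1\edge r_1\edge d_1\edge y_1}_{R_1}
\edge s\edge p\edge t\edge
\underbrace{y_2\edge d_2\edge r_2\edge c_2\edge x_2\edge b_2\edge q_2}_{R_2}.
$$
Let $\alpha_i:G(Q)\to G(R_i)$ be the corresponding copies of $\alpha$, and put
$H=G(T_2\setminus a)=G(Q)\times\langle p\rangle$.
By Lemma~\ref{lem:key}, the homomorphism
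$$
\phi:H\to G(R_1)\times\langle p\rangle\times G(R_2),\qquad
\phi(gp^k)=\alpha_1(g)\,p^k\,\alpha_2(\sigma g),
$$
is injective.
The images of $b,c,q,r$ do not involve $y_1$, $p$ or $y_2$, so they commute with
$s$, $p$ and $t$. We may therefore extend $\phi$ to a homomorphism
$G(T_2)\to G(P_{17})$ by setting
$$\phi(a)=t^{ps}.$$
For $h\in H$, write $\hat h=ps\,\phi(h)\,s^{-1}p^{-1}\in G(P_{17}\setminus t)$.

\medskip\noindent\textbf{Claim.}
If $h\in H$ does not commute with $a$, then $\supp(\hat h)$ meets $\Lk(t)=\{p,y_2\}$.

\medskip
We have $h=gp^k$ with $g\in G(Q)$, where $k\ne0$ or $x\in\supp(g)$.
Let $u$ be a reduced word for $\phi(h)$. It involves neither $s$ nor $t$, and by
Lemma~\ref{lem:key} it involves at least one of $y_1$, $p$, $y_2$.
If it involves $y_1$ or $p$, then the word $p\,s\,u\,s^{-1}p^{-1}$ has no cancellation,
so $p\in\supp(\hat h)$.
If not, then $u$ commutes with $s$ and $p$, so $\hat h=\phi(h)$ and
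$y_2\in\supp(\hat h)$. This proves the claim.

\medskip
It remains to show that $\phi(f)\ne1$ for $f\in G(T_2)$ outside $H$.
Write
$$f=h_0a^{k_1}h_1\cdots a^{k_m}h_m,\qquad h_i\in H,$$
with $m$ as small as possible.
Then $m\ge1$, each $k_i$ is nonzero, and none of $h_1,\ldots,h_{m-1}$ commutes with $a$.
By the claim and Lemma~\ref{lem:Britton},
$$
ps\,\phi(f)\,s^{-1}p^{-1}=\hat h_0\,t^{k_1}\,\hat h_1\cdots t^{k_m}\,\hat h_m\ne1.
$$
Hence $\phi$ is injective.
\end{proof}

\section{An obstruction in the extension graph}

Let $z_1,\ldots,z_n$ be the vertices of $P_n$ in order.
A vertex $u$ of $P_n^E$ is conjugate to exactly one $z_i$, as one sees in the
abelianization. We call $\tau(u)=i$ the \emph{type} of $u$.

\begin{lemma}\label{lem:order}
Let $v\in V(P_n^E)$, and let $u,u'\in V(P_n^E)\setminus\{v\}$ commute with $v$.
Then $\tau(u)\ne\tau(v)$. If $\tau(u)<\tau(v)<\tau(u')$, then $u$ commutes with $u'$.
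\end{lemma}

\begin{proof}
Conjugation preserves types, so we may assume that $v=z_j$.
By Lemma~\ref{lem:words}(iii), the centralizer of $v$ is
$$
Z=Z_-\times\langle z_j\rangle\times Z_+,\qquad
Z_-=\langle z_i: i\le j-2\rangle,\quad Z_+=\langle z_i: i\ge j+2\rangle.
$$
Let $\rho:G(P_n)\to Z$ be the retraction that kills the neighbors of $z_j$.
If a conjugate $z_i^g$ lies in $Z$, then it equals $\rho(z_i)^{\rho(g)}$.
It therefore lies in $Z_-$ if $i<j$, equals $v$ if $i=j$, and lies in $Z_+$ if $i>j$.
Both statements follow.
\end{proof}

\begin{theorem}\label{thm:B}
$T_2\not\le P_n^E$ for every $n$.
\end{theorem}

\begin{proof}
Suppose that $T_2$, labeled as in Figure~\ref{fig:T2}, is an induced subgraph of $P_n^E$.
The leaves $p,q,r$ commute with one another, so their types are distinct by
Lemma~\ref{lem:order}. By the symmetry of $T_2$ we may assume that
$\tau(p)<\tau(q)<\tau(r)$.
Every vertex of the path $p\edge a\edge x\edge c\edge r$ commutes with $q$,
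so none has type $\tau(q)$.
Hence the path has two adjacent vertices $u,u'$ with $\tau(u)<\tau(q)<\tau(u')$.
They commute by Lemma~\ref{lem:order}, which is impossible for adjacent vertices.
\end{proof}

In graph-theoretic terms, Lemma~\ref{lem:order} says that increasing type is a transitive
orientation of $\bar P_n^e$. The proof of Theorem~\ref{thm:B} is then the classical
argument that the complement of a transitively orientable graph has no asteroidal
triple; see~\cite{Gal67}.

Translating Theorems~\ref{thm:A} and~\ref{thm:B} back to the usual convention gives
the Main Theorem.

\begin{corollary}\label{cor:main}
For the tree $T=T_2$ and any path graph $P=P_n$ with $n\ge17$, we have
$A(\bar T)\le A(\bar P)$ and $\bar T\not\le\bar P^e$.
The second assertion holds for all $n\ge1$.
\end{corollary}

\end{document}
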